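\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{setup}[prop]{Setup}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{A Short Proof Of The Strong Closing Lemma For Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaidez, Datta, Prasad and Tanny proved that the boundary of an ellipsoid has vanishing
contact homology spectral gap, and hence has Irie's strong closing property. We give short,
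independent proofs of both statements. The closing property follows from the intermediate
value theorem, applied to the minimum of an explicit function on the sphere. The gap vanishes
because of a single monomial curve in $\C^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Pugh's closing lemma \cite{Pugh} turns a nearly periodic orbit into a periodic one by a
$C^1$-small change of the vector field. Whether smoother perturbations suffice is one of
Smale's problems \cite{Smale}, and Herman \cite{Herman} showed that for general Hamiltonian
flows they do not. Reeb flows in dimension three behave better. Using embedded contact
homology, Irie \cite{Irie15} showed that all of them have the following property.

\begin{definition}[\cite{Irie22}]
A contact form $\alpha$ on a closed manifold $Y$ has the \emph{strong closing property} if
each smooth $f:Y\to[0,\infty)$ with $f\not\equiv0$ admits a $t\in[0,1]$ for which some closed
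Reeb orbit of $(1+tf)\alpha$ meets $\operatorname{supp}f$.
\end{definition}

In higher dimensions the property is known only for special flows; see the survey
\cite{Irie25}. The basic case, conjectured by Irie \cite[Conjecture 5.1]{Irie22}, is the
following.

\begin{example}[Ellipsoids]
Equip $\C^n$ with $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ and $\omega=d\lambda$. Linear
symplectic maps preserve $\lambda$, and they bring every ellipsoid to the form
\[
E(a)=\{Q_a\le1\},\qquad Q_a(z)=\pi\sum_j\frac{|z_j|^2}{a_j},\qquad a_j>0 .
\]
The Reeb flow of $\lambda$ on $\partial E(a)$ is the restriction of the unitary flow
\[
\varphi^s=\operatorname{diag}\big(e^{2\pi is/a_1},\dots,e^{2\pi is/a_n}\big).
\]
\end{example}

\subsection{Strong Closing Property For Ellipsoids}
Chaidez, Datta, Prasad and Tanny settled the conjecture. Their main theorem in \cite{CDPT} has
two assertions, which we state separately. The purpose of this paper is to give simple proofs
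of both.

\begin{introthm}\label{thm:closing}
The boundary of every ellipsoid in $\C^n$ has the strong closing property.
\end{introthm}

\noindent\emph{Proof Sketch.} Choose a large time $T$ at which $\varphi^T$ rotates every
coordinate by a tiny positive angle. Extend the time $T$ Reeb flow of $(1+tf)\lambda$ to a
homogeneous map $\psi_t$ of $\C^n\setminus0$, and consider
\[
F_t(z)=\omega(z,\psi_t(z)),\qquad |z|=1.
\]
This function is positive for $t=0$. The perturbation slows the flow down, so $F_t$ has
negative average when $t$ is a suitable small multiple of $1/T$. In between, the minimum of
$F_t$ is zero, and a minimum point is then a fixed point of $\psi_t$. The unperturbed flow has
no orbit of period $T$, so this closed orbit meets the support of $f$.

\subsection{Spectral Gap Of Ellipsoids}
In \cite{CDPT}, Theorem \ref{thm:closing} is deduced from a statement about contact homology,
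whose terms we recall in \S\ref{sec:CH}. Whenever contact homology is involved we take $n\ge2$.

\begin{introthm}\label{thm:gap}
The contact homology spectral gap of the boundary of every ellipsoid in $\C^n$ is zero.
\end{introthm}

\noindent\emph{Proof Sketch.} The cobordism that defines the $U$-map can be realized as $\C^n$
minus two points, with its standard complex structure. The curves to be counted are then
polynomial maps. Choose coprime positive integers $q_j$ for which the actions $q_ja_j$ are
nearly equal. Liouville's theorem shows that
\[
\zeta\mapsto(\zeta^{q_1},\dots,\zeta^{q_n})
\]
is the only curve contributing to a certain coefficient of $U$, and also that this curve is
regular. So $U$ lowers some spectral invariant by an arbitrarily small amount.

\subsection{Relation To Earlier Work}
The original proof \cite{CDPT} of Theorem \ref{thm:gap} goes through Morse-Bott perturbations
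of periodic flows, holomorphic intersection theory, automatic transversality and neck
stretching. None of these is needed here. We take from \cite{CDPT} the definitions and the
idea of looking at $n$ consecutive orbits of nearly equal action, and we rely on Pardon's
construction \cite{Pardon} of contact homology. We do not treat the non-integrable examples
that are also studied in \cite{CDPT}.

\c{C}ineli and Seyfaddini \cite{CS} proved a strong closing lemma for $\gamma$-rigid
Hamiltonian diffeomorphisms using Floer spectral invariants, and explained how
Theorem \ref{thm:closing} follows from the case of $\C P^n$. Theirs is the closest work to
\S\ref{sec:closing}. It also exploits iterates that return near the identity, and it
anticipates a proof through the generating function theory of spectral invariants. Chaidez and
Tanny \cite{CT} obtained Theorem \ref{thm:closing} from a min-max over holomorphic curves.
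Both papers cover more systems than we do. Xue \cite{Xue} combined Diophantine approximation
with a KAM normal form to find closed orbits for typical perturbations. As in his work, the
size of our perturbation is tied to the return time. Our proof of Theorem \ref{thm:closing}
uses no spectral invariants, normal forms or genericity.

\begin{remark}[Sources Of The Tools]
Up to a change of variables and a constant factor, $F_t$ is the classical generating function
of $\psi_t$. Detecting fixed points as critical points of value zero of a homogeneous
generating function goes back to Givental \cite{Givental}; see also \cite{Sandon}. Finding
periodic orbits by averaging goes back at least to Weinstein \cite{Weinstein} and Moser
\cite{Moser}. The use of $\C^n\setminus0$ as the symplectization of an ellipsoid, with
asymptotic orbits read off from orders of vanishing, appears in Mikhalkin--Siegel
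\cite[\S4]{MiS} and McDuff--Siegel \cite[\S3.1]{McS}. For an earlier explicit and transverse
curve count in ellipsoids, see Pereira \cite{Pereira}.
\end{remark}

\subsection*{Outline}
Section \ref{sec:closing} proves Theorem \ref{thm:closing} using only calculus.
Section \ref{sec:CH} recalls the spectral gap, and Section \ref{sec:gap} proves
Theorem \ref{thm:gap}.

\section{Closing An Orbit}\label{sec:closing}
In this section we prove Theorem \ref{thm:closing}. Let $S\subset\C^n$ be the unit sphere, and
let $\avg$ denote the average over $S$ for the round measure.

Define Hamiltonian vector fields by $\omega(\cdot,X_H)=dH$. If $H$ is homogeneous of degree two
on $\C^n\setminus0$, then Euler's identity gives
\begin{equation}\label{eq:euler}
\omega(z,X_H(z))=2H(z),\qquad\text{that is,}\qquad\lambda(X_H)=H.
\end{equation}
If moreover $H>0$, then $X_H$ is the Reeb field of $\lambda$ on $\{H=1\}$, and its flow is
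complete and commutes with dilations. Hence its orbits project radially to the Reeb orbits of
$(\lambda/H)|_S$. In particular, we may identify $(\partial E(a),\lambda)$ with $(S,\alpha_a)$,
where $\alpha_a=(\lambda/Q_a)|_S$.

\begin{setup}
Fix $a$ and a smooth function $f\ge0$ on $S$ with $f\not\equiv0$. Extend $f$ to be constant on
rays. For $t\in[0,1]$, let $\varphi_t^s$ be the flow of
\[
H_t=\frac{Q_a}{1+tf}.
\]
It projects to the Reeb flow of $(1+tf)\alpha_a$, and $\varphi_0^s=\varphi^s$.
\end{setup}

\subsection{Fixed Points From Minima}
We start with a criterion for a homogeneous map to have a fixed point.

\begin{lemma}\label{lem:min}
Let $\psi$ be a symplectomorphism of $\C^n\setminus0$ that commutes with dilations and
satisfies $\|D\psi-\id\|<1$. Let $F(z)=\omega(z,\psi(z))$. If $\min_SF=0$, then $\psi$ has a
fixed point.
\end{lemma}

\begin{proof}
Homogeneity gives $D\psi(z)z=\psi(z)$, and therefore $\omega(\psi(z),D\psi(z)v)=\omega(z,v)$
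for all $v$. It follows that
\[
dF_z(v)=\omega(v,\psi(z))+\omega(z,D\psi(z)v)=\omega\big(z-\psi(z),\,v+D\psi(z)v\big).
\]
Since $F$ is homogeneous, a point $z\in S$ with $F(z)=0$ minimizes $F$ on all of
$\C^n\setminus0$. Thus $dF_z=0$. As $\id+D\psi(z)$ is invertible, $\psi(z)=z$.
\end{proof}

\subsection{The Average Effect Of The Perturbation}
The point of the next lemma is that its constants do not depend on the time $T$.

\begin{lemma}\label{lem:avg}
There are constants $c,C>0$ with the following property. If $t\in[0,1]$ and $T>0$ satisfy
$CtT\le1$, then the map $\chi=\varphi^{-T}\circ\varphi_t^T$ satisfies
\[
\|D\chi-\id\|\le2CtT\qquad\text{and}\qquad\avg\,\omega(z,\chi(z))\le-ctT+(CtT)^2 .
\]
\end{lemma}

\begin{proof}
Let $K=H_t-Q_a=-tfQ_a/(1+tf)$. By homogeneity and compactness of $[0,1]\times S$, there is a
constant $C>0$ with $\|DX_K\|\le Ct$ everywhere. Also
\[
\avg(2K)\le-ct,\qquad\text{where}\qquad c=\avg\frac{2fQ_a}{1+f}>0 .
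\]
The isotopy $\chi_s=\varphi^{-s}\circ\varphi_t^s$ is generated by the Hamiltonian vector field
$V_s$ of $K\circ\varphi^s$. Since $\varphi^s$ is unitary, $\|DV_s\|\le Ct$, so $V_s$ is
$Ct$-Lipschitz. Gronwall's inequality gives
\[
\|D\chi_s-\id\|\le e^{Cts}-1\le2Cts\qquad\text{for }0\le s\le T,
\]
which proves the first claim. As $\chi_s(z)=D\chi_s(z)z$, it also gives $|\chi_s(z)-z|\le2Cts$
for $z\in S$. For such $z$ we deduce, using \eqref{eq:euler}, that
\[
\frac{d}{ds}\,\omega(z,\chi_s(z))=\omega\big(z,V_s(\chi_s(z))\big)
\le\omega(z,V_s(z))+2C^2t^2s=2K(\varphi^sz)+2C^2t^2s .
\]
Now average over $S$, using that $\varphi^s$ preserves the round measure, and integrate from
$0$ to $T$.
\end{proof}

\subsection{Proof Of Theorem \ref{thm:closing}}
Fix $\delta>0$ with $C\delta\le\frac18$ and $C^2\delta\le\frac c2$, and let
$\epsilon=\min(\frac14,\frac{c\delta}4)$. Since the torus of diagonal unitary matrices is
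compact, there are times
\begin{equation}\label{eq:recurrence}
T_k\to\infty\qquad\text{with}\qquad\varphi^{T_k}\to\id .
\end{equation}
Take $T=T_k+s_0$, with $s_0>0$ small and then $k$ large. We obtain $T\ge\delta$ such that
\[
\varphi^T=\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_n})
\qquad\text{with}\qquad0<\theta_j<\epsilon .
\]
For $0\le t\le\delta/T$, put $\psi_t=\varphi_t^T=\varphi^T\circ\chi$ and
$F_t(z)=\omega(z,\psi_t(z))$. Lemma \ref{lem:avg} gives $\|D\chi-\id\|\le\frac14$. Hence
$\|D\psi_t-\id\|\le\frac12$, and $|\psi_t(z)-\chi(z)|\le\epsilon|\chi(z)|\le\frac54\epsilon$
on $S$. At the two ends of the parameter interval we have
\[
F_0(z)=\sum_j|z_j|^2\sin\theta_j>0\qquad\text{and}\qquad
\avg F_{\delta/T}\le-c\delta+C^2\delta^2+\tfrac54\epsilon<0 .
\]
So the continuous function $t\mapsto\min_SF_t$ vanishes at some
$t\in(0,\delta/T)\subset[0,1]$. By Lemma \ref{lem:min}, $\psi_t$ has a fixed point $z$, whose
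orbit projects to a closed Reeb orbit of $(1+tf)\alpha_a$. If this orbit missed
$\operatorname{supp}f$, then $H_t$ would equal $Q_a$ near the orbit of $z$. We would then have
$\varphi^Tz=z$, contradicting $F_0(z)>0$. \qed

\section{Contact Homology And Spectral Gaps}\label{sec:CH}
In this section we recall what is needed to state and prove Theorem \ref{thm:gap}.

\subsection{Basic Formalism}
For a non-degenerate contact form, contact homology $CH(Y,\xi)$ is the homology of the free
graded-commutative $\Q$-algebra on the good Reeb orbits. We use two results of Pardon.

\begin{itemize}
\item[(A)] \cite[\S1.7]{Pardon} The algebra $CH(Y,\xi)$ depends only on the contact structure,
and $CH$ takes disjoint unions to tensor products. A completed exact cobordism induces,
functorially, an algebra map $\Phi$ that depends only on its deformation class.
\item[(B)] \cite[\S1.3, Theorem 1.1(iv)]{Pardon} The map $\Phi$ may be computed with any
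non-degenerate forms on the ends and any tame almost complex structure that is cylindrical
near infinity. Its coefficients on a generator are virtual counts, with positive weights, of
the compactified moduli spaces of genus zero curves with one positive puncture and with
asymptotic markers. For a regular moduli space of dimension zero, the virtual count is the
signed count.
\end{itemize}

The \emph{spectral invariant} $\s_\sigma(\alpha)$ of a class $\sigma$ is the least action of a
cycle representing it. Here the action of a monomial is the total period of its orbits, and
the action of a chain is the largest action of its monomials. Cobordism maps do not increase
action, by Stokes' theorem. Hence $\s_\sigma$ is monotone in $\alpha$. It also satisfies
$\s_\sigma(r\alpha)=r\,\s_\sigma(\alpha)$, so it extends continuously, with the same two
properties, to degenerate forms.

\subsection{The Tight Sphere}
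Call $a$ \emph{irrational} if $a_j/a_k\notin\Q$ for all $j\ne k$. In this case $\alpha_a$ is
non-degenerate. Its closed orbits are the iterates of the coordinate circles, and their
actions are the positive integer multiples of the $a_j$. List them as
$\gamma_1,\gamma_2,\dots$ by increasing action, so that $\gamma_1$ has action
$a_{\min}=\min_ja_j$. In the standard trivialization of $T\C^n$, the orbit $\gamma_k$ has
Conley-Zehnder index $n-1+2k$ \cite[\S2.1]{GH}. So all orbits are good, the differential
vanishes for parity reasons, and
\[
CH(S)=\Q[x_1,x_2,\dots],\qquad|x_k|=2n-4+2k,
\]
where $x_k$ is the generator of $\gamma_k$. Let $P_0:CH(S)\to\Q$ be the coefficient of the
monomial $x_1$. The degree $2n-2$ part of $CH(S)$ is spanned by $x_1$, so up to a non-zero
factor $P_0$ does not depend on $a$.

\subsection{Spectral Gap}\label{subsec:gapdef}
The following definitions are those of \cite[\S3]{CDPT}, in the case $Y=S$. Embed a standard
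ball $W$ in the symplectization of $S$. Change the Liouville form by the differential of a
compactly supported function so that it is standard on $W$. Removing $W$ and completing gives
an exact cobordism from $S$ to $S\sqcup\partial W$, and hence a map
\[
\Phi:CH(S)\to CH(S)\otimes CH(S).
\]
Any two such balls are isotopic after shrinking, so by (A) the choices do not matter. A
\emph{constraint} is a graded linear functional $P$ on $CH(S)$, and its \emph{$U$-map} is
$U_P=(\id\otimes P)\circ\Phi$. Constraints with several balls are defined similarly. The
\emph{spectral gap} is
\[
\gap(S,\alpha)=\inf_{\sigma,P}
\frac{\s_\sigma(\alpha)-\s_{U_P\sigma}(\alpha)}{\mathfrak c_P(B^{2n})}.
\]
It is non-negative, since the balls fit in an arbitrarily thin slab of the symplectization.

We only use the map $U=U_{P_0}$. The constant $\mathfrak c_{P_0}(B^{2n})$ is the infimum of the
spectral invariants, for the round sphere, of the classes on which $P_0$ is non-zero. It is
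positive because $P_0(1)=0$. Theorem \ref{thm:gap} therefore follows once we show that
\begin{equation}\label{eq:goal}
\inf_\sigma\big(\s_\sigma(\alpha_a)-\s_{U\sigma}(\alpha_a)\big)=0\qquad\text{for every }a.
\end{equation}

\section{Vanishing Spectral Gap For Ellipsoids}\label{sec:gap}
In this section we deduce \eqref{eq:goal} from the following computation.

\begin{prop}\label{prop:U}
Let $a$ be irrational, and let $q_1,\dots,q_n$ be positive integers with
$\gcd(q_1,\dots,q_n)=1$. Put
\[
L_-=\min_jq_ja_j,\qquad L_+=\max_jq_ja_j,\qquad\text{and assume}\qquad L_+-L_-<a_{\min}.
\]
Let $\gamma_\pm$ be the orbits of $\alpha_a$ of action $L_\pm$, with generators $x_\pm$. Then
the monomial $x_-$ has non-zero coefficient in $Ux_+$.
\end{prop}

\subsection{An Integrable Model For The Cobordism}
For $b\in(0,\infty)^n$, consider the diffeomorphism
\[
\Theta_b:\R\times S\to\C^n\setminus0,\qquad\Theta_b(s,y)=(e^{2\pi s/b_j}y_j)_j .
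\]
In these coordinates the standard complex structure $i$ is $\R$-invariant. It sends
$\partial_s$ to the Reeb field of $\alpha_b$. It preserves $\xi=TS\cap iTS$, where it is
compatible with $d\alpha_b|_\xi=\omega/Q_b$. So $i$ is cylindrical for $\alpha_b$. Write
$d^ch=-dh\circ i$, and let $\rho_b$ be the function $e^s$ on $\C^n\setminus0$. Then
\[
d^c\rho_b=e^s\alpha_b .
\]
In particular $\rho_b$ is strictly plurisubharmonic, meaning that $dd^c\rho_b$ tames $i$.

Let $p=(1,\dots,1)$ and $Z=\C^n\setminus\{0,p\}$. Parametrize the ends of $Z$ at $\infty$ and
$0$ by $\Theta_a$, and the end at $p$ by $p+\Theta_a$.

\begin{lemma}\label{lem:model}
There is a strictly plurisubharmonic function $h$ on $Z$ such that $d^ch=e^s\alpha_a$ on all
three ends, and $(Z,d^ch)$ is deformation equivalent to the cobordism of
\S\ref{subsec:gapdef}. The end at $p$ corresponds to $\partial W$.
\end{lemma}

\begin{proof}
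Let $N$ be the closed ball of radius $\frac12$ about $p$. Let $\beta$ be a cutoff function
supported in the interior of $N$ and equal to $1$ near $p$. Since $\log|z-p|$ is
plurisubharmonic,
\[
g=\rho_a+\eta\,\beta\log|z-p|
\]
is strictly plurisubharmonic on $Z$ for small $\eta>0$. Let $b$ range over the segment from
$a$ to $b^*=(4\pi,\dots,4\pi)$, and choose $M$ with $\rho_b(z-p)-M<g-1$ on $\partial N$ for
all such $b$. Define
\[
h_b=\widetilde{\max}\big(g,\ \rho_b(z-p)-M\big)\ \text{ on }N\setminus p,
\qquad h_b=\rho_a\ \text{ outside }N.
\]
Here $\widetilde{\max}(x,y)=\frac12(x+y+m(x-y))$ is the usual regularized maximum, where $m$
is smooth and convex with $m(x)=|x|$ for $|x|\ge1$. It is convex, and its partial derivatives
are non-negative with sum $1$. So $h_b$ is smooth and strictly plurisubharmonic. Since
$g\to-\infty$ at $p$, we have $h_b=\rho_b(z-p)-M$ near $p$. Thus $(Z,d^ch_b)$ is a smooth
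family of exact cobordisms, with the end at $p$ parametrized by $p+\Theta_b$. Set $h=h_a$.

It remains to identify the member $b=b^*$. As $\rho_{b^*}=|z|^2$, the function $h_{b^*}$
extends smoothly over $p$, and near $p$ the form $d^ch_{b^*}$ is four times the standard
Liouville form centered at $p$. The functions $(1-r)\rho_a+rh_{b^*}$, $r\in[0,1]$, are strictly
plurisubharmonic on $\C^n\setminus0$ and agree outside $N$. By Moser's argument, a compactly
supported diffeomorphism carries $d^ch_{b^*}$ to $e^s\alpha_a$ plus the differential of a
compactly supported function. A small ball $W$ about $p$ is therefore a standard ball in the
symplectization, and $W\setminus p$ is the negative end that completes its complement.
\end{proof}

\subsection{The Monomial Curve}
By Lemma \ref{lem:model} and (A)--(B), we may compute $U$ from curves in $Z$ that are
holomorphic in the ordinary sense.

\begin{proof}[Proof of Proposition \ref{prop:U}]
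We must count the buildings in $Z$ with positive end $\gamma_+$, one negative end $\gamma_-$
on the side of $0$, and one negative end $\gamma_1$ on the side of $p$. We use two
observations.

First, $q_j$ is the only integer in $[L_-/a_j,\,L_+/a_j]$. So Liouville's theorem gives:
\begin{equation}\label{eq:liouville}
\parbox{0.8\textwidth}{an entire function that is $O(|\zeta|^{L_-/a_j})$ at $0$ and
$O(|\zeta|^{L_+/a_j})$ at $\infty$ is a constant multiple of $\zeta^{q_j}$.}
\end{equation}
Second, suppose that a curve $w$ has a positive puncture at $\zeta=\infty$, or a negative
puncture at $\zeta=0$, asymptotic to an orbit of action $L$ in the coordinates $\Theta_a$.
Then $s\circ w=\frac L{2\pi}\log|\zeta|+O(1)$ near the puncture. By the formula for
$\Theta_a$,
\begin{equation}\label{eq:growth}
w_j=O(|\zeta|^{L/a_j})\qquad\text{and}\qquad v_j=O(|\zeta|^{L/a_j})
\end{equation}
for every vector field $v$ along $w$ that is bounded in an $\R$-invariant metric. The same
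estimates hold for $w-p$ and $v$ at the end $p$, in a coordinate centered at the puncture.

\smallskip
\emph{Step 1 - Existence.} Let
\[
u(\zeta)=(\zeta^{q_1},\dots,\zeta^{q_n}).
\]
Then $u^{-1}(0)=\{0\}$, and $u^{-1}(p)=\{1\}$ because the $q_j$ have no common factor. So $u$
maps $\C\setminus\{0,1\}$ to $Z$. Translation by $-\frac L{2\pi}\log|\zeta|$ in the
$s$-direction multiplies $u_j$ by $|\zeta|^{-L/a_j}$. For $L=L_+$ and $\zeta\to\infty$, all
the translated coordinates decay, except the one with $q_ja_j=L_+$, which equals
$(\zeta/|\zeta|)^{q_j}$. Thus $u$ is asymptotic to $\gamma_+$ at $\infty$. In the same way it
is asymptotic to $\gamma_-$ at $0$. Each $u_j-1$ has a simple zero at $\zeta=1$, so the same
argument with $L=a_{\min}$ shows that $u$ is asymptotic to $\gamma_1$ there.

\smallskip
\emph{Step 2 - Uniqueness.} A building with the given ends is a tree of genus zero curves,
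each with one positive puncture. The path from $\gamma_+$ to either negative end contains
exactly one curve in $Z$. The curves not in $Z$ lie in symplectizations. For each of them, the
action of the positive end is at least the total action of the negative ends, with equality
only for branched covers of trivial cylinders.

Let $w$ be the curve in $Z$ on the path to $\gamma_-$. Its positive end has action at most
$L_+$, and its negative end on this path has action at least $L_-$. Place these punctures at
$\infty$ and $0$. At every negative puncture $w$ tends to $0$ or $p$, so $w$ extends to an
entire map. By \eqref{eq:growth} and \eqref{eq:liouville},
\[
w(\zeta)=(c_1\zeta^{q_1},\dots,c_n\zeta^{q_n}).
\]
Some $c_j$ is non-zero, so by \eqref{eq:growth} the positive end of $w$ has action at least
$q_ja_j\ge L_-$. The positive ends of all the curves in $Z$ have total action at most
$L_+<L_-+a_{\min}$. Hence $w$ is the only curve in $Z$, and so it has a puncture at $p$.
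Rescaling $\zeta$, we may assume that $w(1)=p$. Then $w=u$.

The ends of $u$ are already $\gamma_+$, $\gamma_-$ and $\gamma_1$. So each part of the building
above or below $u$ joins an orbit to itself. Such a part consists of covers of trivial
cylinders and has only one negative end. It is therefore a chain of trivial cylinders, and
stability excludes these. Thus the building is $u$ alone.

\smallskip
\emph{Step 3 - Transversality.} The interval $[L_-,L_+]$ contains the actions of exactly $n$
orbits, so $\gamma_-=\gamma_k$ and $\gamma_+=\gamma_{k+n-1}$ for some $k$. The trivialization
used for the gradings extends over $Z$. Hence $u$ has index
\[
|x_{k+n-1}|-|x_k|-|x_1|=0,
\]
and it suffices to show that the linearized operator is injective. The thrice punctured sphere
has no moduli or automorphisms, and the complex structure of $Z$ is constant. So an element of
the kernel is a holomorphic map $v:\C\setminus\{0,1\}\to\C^n$. It is bounded in the
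cylindrical metric, because at each puncture it converges to a combination of $\partial_s$ and
the Reeb field. By \eqref{eq:growth}, $v$ extends to an entire map with $v(1)=0$. By
\eqref{eq:growth} and \eqref{eq:liouville}, each $v_j$ is a multiple of $\zeta^{q_j}$. Thus
$v=0$.

\smallskip
We have shown that the compactified moduli space is regular, and consists of $u$ with its
finitely many choices of asymptotic markers. These have the same sign, since the orbits are
good. By (B), the coefficient of $x_-\otimes x_1$ in $\Phi(x_+)$ is non-zero. This is the
coefficient of $x_-$ in $Ux_+$.
\end{proof}

\subsection{Proof Of Theorem \ref{thm:gap}}
Let $a$ be arbitrary and let $0<\epsilon<a_{\min}$. By \eqref{eq:recurrence}, there are
positive integers $q_j$ with
\[
|q_ja_j-q_ka_k|<\epsilon\qquad\text{for all }j,k.
\]
Dividing them by their greatest common divisor preserves this, so we may assume that the
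divisor is $1$. Choose $\eta>0$ and an irrational $b$ with $b_j\le a_j\le(1+\eta)b_j$ for all
$j$, and let $L_\pm$ be the maximum and minimum of the numbers $q_jb_j$. If $\eta$ is small
enough, then
\[
L_+-L_-<\epsilon<b_{\min}\qquad\text{and}\qquad\eta L_+<\epsilon .
\]
Apply Proposition \ref{prop:U} to $b$, and let $\sigma=x_+$. Since the differential vanishes,
$\s_\sigma(\alpha_b)=L_+$ and $\s_{U\sigma}(\alpha_b)\ge L_-$. As
$\alpha_b\le\alpha_a\le(1+\eta)\alpha_b$, we conclude that
\[
\s_\sigma(\alpha_a)-\s_{U\sigma}(\alpha_a)\le(1+\eta)L_+-L_-<2\epsilon .
\]
This proves \eqref{eq:goal}, and with it the theorem. \qed

\end{document}
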